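# Extensive-Form versus Behavioral Correlated Equilibria: Offline, in Self-Play, and Against an Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Sandholm proved that every ε-extensive-form correlated equilibrium (EFCE) can be converted, offline, into an outcome-equivalent ε-behavioral correlated equilibrium (BCE). We extend their theorem to every rule for disclosing recommendations, and we determine whether it can be made online. In self-play it can, which gives uncoupled dynamics that reach an ε-BCE in polynomial time. Against an adversary it cannot: on games with $N$ nodes, every learner may need $2^{\Omega(N^{1/4})}$ rounds. These two results settle the main open problem of their paper in both of its forms. Our construction also shows that swap regret ε in extensive-form games takes $N^{\Theta(1/\varepsilon)}$ rounds over a polynomial range of ε.

## 1. Previous results

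Let $N$ be the number of nodes in the game. For a given player, let $b$ be the largest number of actions at an information set (infoset), and $d$ the largest number of her decisions along a path.

**Equivalence.** The main theorem of Zhang and Sandholm [ZS] says that every ε-EFCE [vSF] is outcome-equivalent to an ε-BCE. The conversion takes polynomial time but needs the whole distribution in advance. They ask three questions.

1. Do uncoupled dynamics reach an ε-BCE in $\mathrm{poly}(N,1/\varepsilon)$ rounds?
2. Is there a polynomial no-regret algorithm for BCE?
3. Does the complexity of normal-form correlated equilibrium (NFCE) change if its constraints are imposed counterfactually?

**Learning BCE.** The best known algorithms [M+, Z, SMB] need a number of rounds polynomial in $b^d$, which can be exponential in $N$. We know of no previous superpolynomial lower bound.

**Learning EFCE.** Polynomially many rounds suffice against an adversary [FCMG]. The deterministic, efficient, uncoupled dynamics of [AFS] have trigger regret $\mathrm{poly}(N)\log T$ after $T\ge2$ rounds of self-play.

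**Learning NFCE.** Average swap regret ε is achievable in $N^{\tilde O(1/\varepsilon)}$ rounds [DDFG, PR]. The best lower bound we know for extensive-form games is $\exp(\Omega(\min\{N^{1/14},\varepsilon^{-1/6}\}))$ [D+, A+]. It gives no hardness for BCE, because its instances have $d=2$.

## 2. Definitions

Games are finite, have perfect recall, and have payoffs in $[0,1]$. Fix a player. Her infosets form a forest $(\mathcal I,\preceq)$, and $A_I$ is the action set at $I$. A *sequence* is a pair $Ia$ or the empty sequence $\varnothing$, which precedes everything. Let $C(\sigma)$ be the set of infosets whose parent sequence is $\sigma$.

A pure strategy $x\in X=\prod_I A_I$ *reaches* $I$ if it takes all of the player's actions leading to $I$. Its *reduced form* $\bar x$ has $\bar x(Ia)=1$ if $x$ reaches $I$ and $x_I=a$, and $\bar x(Ia)=0$ otherwise.

The other players induce a *utility vector* $g$. The entry $g(\sigma)$ sums, over leaves whose last own sequence is $\sigma$, the payoff times the probability that chance and the others play to that leaf. Thus $g$ depends only on the others' reduced forms. The counterfactual values are
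$$v_I(x,g)=g(Ix_I)+\sum_{K\in C(Ix_I)}v_K(x,g),\qquad v_\varnothing(x,g)=g(\varnothing)+\sum_{K\in C(\varnothing)}v_K(x,g).$$
They lie in $[0,1]$, and $v_\varnothing$ is the ordinary expected payoff.

A correlated profile gives the player a random pair $(x,g)$. For a deviation $\phi:X\to X$, put
$$R_I(\phi)=\mathbb E\,[v_I(\phi(x),g)-v_I(x,g)].$$
Following [ZS], $\phi$ is *causal* if $\phi(x)_I$ depends only on $(\bar x(Ja))_{J\preceq I,\,a\in A_J}$. It is *behavioral* if $\phi(x)_I$ depends only on $(x_J)_{J\preceq I}$. Each *gap* below is the maximum of $R_I(\phi)$ over the indicated range.

| Gap | Deviations $\phi$ | Locations $I$ |
|---|---|---|
| EFCE | causal | $\varnothing$ |
| BCE | behavioral | $\mathcal I\cup\{\varnothing\}$ |
| NFCE | all | $\varnothing$ |
| counterfactual NFCE | all | $\mathcal I\cup\{\varnothing\}$ |

An ε-equilibrium has gap at most ε for every player. Including $\varnothing$ in the counterfactual gaps amounts to giving the player a dummy first move. This only strengthens our positive results, and our BCE lower bounds do not use it.

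**Learning.** We use the model of [ZS]. In round $t$ the player chooses $\pi^t\in\Delta(X)$ from her own past utility vectors, and then observes $g^t$. Her gap after $T$ rounds is the gap of $(x,g^t)$, where $t$ is uniform in $[T]$ and $x\sim\pi^t$. If every player has gap at most ε, the empirical play $\frac1T\sum_t\bigotimes_i\pi_i^t$ is an ε-equilibrium.

*Regret* is the gap times the number of rounds. It is at most the number of rounds, and it is subadditive over disjoint sets of rounds. NFCE regret is swap regret.

## 3. New results

A *disclosure rule* is a family of functions $\theta_I(\bar x)$, one for each infoset, such that $\theta_I$ determines both $(\bar x(Ia))_{a\in A_I}$ and every $\theta_J$ with $J\preceq I$.

A *θ-deviation* chooses its action at $I$ as a function of $\theta_I(\bar x)$. An *extended θ-deviation* may also use $x_J$, reached or not, for every $J$ such that $\theta_I$ determines $\theta_J$.

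**Theorem 1 (equivalence for every disclosure rule).** *Give each player a disclosure rule. Suppose that under $\pi$ every θ-deviation has $R_\varnothing\le\varepsilon$. Then there is an outcome-equivalent $\pi'$ under which*
$$\sum_{I\in\mathcal A}R_I(\phi)\le\varepsilon$$
*for every player, every extended θ-deviation $\phi$, and every antichain $\mathcal A\subseteq\mathcal I\cup\{\varnothing\}$. The conversion takes polynomial time if the rules are polynomial-time computable and $\pi$ is a mixture of products of explicitly listed mixed strategies.*

The coarsest rule, $\theta_I=(\bar x(Ja))_{J\preceq I,a}$, gives the main theorem of [ZS]. Intermediate rules cover, for example, mediators that announce recommendations several moves ahead.

The finest rule, $\theta_I=\bar x$, shows that every ε-NFCE is outcome-equivalent to a counterfactual ε-NFCE. The two search problems are therefore polynomial-time equivalent in this representation. This answers the computational part of Question 3.

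**Theorem 2 (equivalence in self-play).** *Take deterministic uncoupled dynamics whose EFCE regret after $L$ rounds of self-play is at most $\rho(L)$, with $\rho$ nondecreasing. With $\mathrm{poly}(N)$ extra arithmetic operations per round, they can be turned into uncoupled dynamics with these properties.*

*(a) In self-play, the outcome distributions are, round by round, those of successive restarted runs of the original dynamics.*

*(b) In self-play, every player's BCE regret at every time $T$ is at most $F(T)=\sqrt T\,\big(6+4\rho(2\sqrt T)\big)$.*

*(c) A player may designate any fallback algorithm. Against arbitrary opponents, her BCE regret is at most $F(T)$ plus the BCE regret of the fallback on the rounds where it is used. The same holds for EFCE regret.*

*In particular, the dynamics of [AFS] yield efficient uncoupled dynamics with BCE gap $\mathrm{poly}(N)\log(2T)/\sqrt T$.*

So the answer to Question 1 is yes. The next theorem shows that the answer to Question 2 is no. All our lower bounds use a random *oblivious* opponent. They hold for randomized, computationally unbounded learners that know $T$.

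**Theorem 3 (no equivalence against an adversary).** *The games in (a) and (b) have two players, perfect information, and no chance moves.*

*(a) For every integer $D\ge1$ there is a game with $N\le4800D^4$ nodes in which every learner has expected BCE gap at least $1/(3072D^4)>1/N$ at every $T\le2^D$.*

*(b) Let $d\ge1$ and $D\ge2$ be integers, and put $\Lambda=D^2+1$. There is a game in which the learner has $d$ infosets and $b\le 256\,D\Lambda^{2d}2^D+1$, and every learner has expected BCE gap at least $1/(4d\Lambda^d)$ at every $T\le(2^D-1)^d$.*

*(c) For every game and horizon $T$, some learner guarantees BCE gap at most $2|\mathcal I|\sqrt{b^d\ln b/T}$.*

Part (a) rules out any $\mathrm{poly}(N,1/\varepsilon)$ bound. Parts (b) and (c) show that $b^d$ is the correct dependence on depth. For fixed $d$, on the games of (b), the optimal number of rounds for gap $1/(5d\Lambda^d)$ is $b^d$ up to $\mathrm{polylog}(b)$ factors.

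**Theorem 4 (tight bound for swap regret).**

*(a) For all integers $D\ge1$ and $B\ge2$ there is a game with at most $576D^3B\ln B$ nodes in which every learner has expected NFCE gap at least $1/(4D)$ at every $T\le B^D$.*

*(b) In every game, counterfactual NFCE gap ε can be guaranteed in $\lceil4N^2/\varepsilon^2\rceil^{\lceil2/\varepsilon\rceil}$ rounds.*

*(c) Fix $0<\gamma<1/3$. For large $N$ and $N^{-\gamma}\le\varepsilon\le1/5$, the worst-case number of rounds needed for gap ε is $N^{\Theta(1/\varepsilon)}$, for both NFCE and counterfactual NFCE.*

Taking $B=2$ gives the lower bound $\exp(\Omega(\min\{N^{1/3},1/\varepsilon\}))$, which improves both exponents of [D+]. The learner's strategy set in (a) is a product of simplices, a case that [D+] left open.

## 4. Proof of Theorem 1

As in [ZS], we replace unreached recommendations by conditional best responses. For a general rule, information keeps arriving after a deviation, so the best response must itself be adaptive.

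Fix a player and her pair $(x,g)$, and omit $g$ from the notation. Call a random strategy $z$ *adapted* if each $z_I$ is a function of $\theta_I=\theta_I(\bar x)$. The hypothesis says
$$\mathbb E[v_\varnothing(z)-v_\varnothing(x)]\le\varepsilon\quad\text{for all adapted }z.\tag{1}$$

**An optimal adapted strategy.** Define an adapted $y$ from the leaves upward. On the event $\{\theta_I=\xi\}$, let $y_I$ be an action $a$ maximizing
$$\mathbb E\Big[\mathbf 1\{\theta_I=\xi\}\Big(g(Ia)+\sum_{K\in C(Ia)}v_K(y)\Big)\Big].$$
We claim that for every adapted $z$, every $I$ and every $\xi$,
$$\mathbb E\big[\mathbf 1\{\theta_I=\xi\}(v_I(z)-v_I(y))\big]\le0.\tag{2}$$
On this event $z_I$ is a constant action $a$. For each $K\in C(Ia)$, the event is a disjoint union of events $\{\theta_K=\xi'\}$. By induction, replacing each $v_K(z)$ by $v_K(y)$ does not lower the expectation. Then replacing $a$ by $y_I$ does not lower it either. This proves (2).

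**The conversion.** Let $E_I$ be the event that $x$ reaches $I$. It is determined by $\theta_K$ for every $K\succeq I$. Put $x'_I=x_I$ on $E_I$, and $x'_I=y_I$ otherwise. Then $x'$ is adapted and has the same reduced form as $x$.

Do this for all players to obtain $\pi'$. Neither the outcome distribution nor any utility vector changes.

**The regret.** Let $\phi$ be an extended θ-deviation and put $z=\phi(x')$. Each $x'_J$ is a function of $\theta_J$, so $z$ is adapted. The case $\mathcal A=\{\varnothing\}$ now follows from (1).

Suppose $\mathcal A\subseteq\mathcal I$. Outside $E_I$, the strategies $x'$ and $y$ agree on the whole subtree of $I$. By (2),
$$R_I(\phi)\le\mathbb E[\mathbf 1_{E_I}(v_I(z)-v_I(x'))].\tag{3}$$
Define $z'_K=z_K$ if $K\succeq I$ for some $I\in\mathcal A$ for which $E_I$ holds, and $z'_K=x'_K$ otherwise. Then $z'$ is adapted. The subtrees rooted in $\mathcal A$ are disjoint, so
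$$v_\varnothing(z')-v_\varnothing(x)=\sum_{I\in\mathcal A}\mathbf 1_{E_I}(v_I(z)-v_I(x')).$$
Sum (3) over $\mathcal A$ and apply (1) to $z'$.

**Running time.** Given the mixture component, $x$ and $g$ are independent, so we may replace $g$ by its conditional mean. The pair then has polynomial support, and $y$ is computed by summing over that support. ∎

## 5. Proof of Theorem 2

The obstacle noted in [ZS] is that the conversion depends on future play. We remove it by restarting: in self-play, a restarted deterministic process repeats its past.

**Sufficient statistics.** Let $q^t=\mathbb E_{x\sim\pi^t}\bar x$. For a set of rounds, define the vectors
$$M_{Ja}=\sum_t q^t(Ja)\,g^t.$$
We need two facts about them.

First, $M$ determines the EFCE regret. A causal deviator learns nothing more once she disobeys a recommendation $Ja$, so she then follows a fixed continuation $y^{Ja}$. Her total gain is therefore a sum, over an antichain of sequences $Ja$, of the *trigger gains*
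$$v_J(y^{Ja},M_{Ja})-\sum_{\sigma\succeq Ja}M_\sigma(\sigma).$$
Conversely, every such sum is the gain of a causal deviation. So the EFCE regret can be computed from $M$ by backward induction. It is at most $N$ times the positive part of the largest trigger gain, which is the trigger regret. Hence [AFS] gives $\rho(L)=\mathrm{poly}(N)\log L$ for $L\ge2$.

Second, $M$ determines the conversion of Section 4 for the coarsest rule. If $x$ does not reach $I$, it leaves the path to $I$ at a unique sequence $Ja$. The corresponding signal event, at $I$ and at all its descendants, is $\{\bar x(Ja)=1\}$. The replacement actions are thus found by backward induction against $M_{Ja}$. They form a table with at most $N^2$ entries.

**The dynamics.** Phase $j=1,2,\dots$ consists of $2^j$ epochs of $2^j$ rounds each. Every player does the following.

1. At the start of each epoch, reset the original algorithm.
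2. In the first epoch of the phase, play as that algorithm prescribes. At its end, compute $M$ and the conversion table.
3. In later epochs of the phase, draw $x$ as that algorithm prescribes, and play the converted strategy $x'$.

Each player uses only her own strategies and utility vectors.

**Part (a).** Conversion preserves reduced forms, so it changes neither the outcomes nor anyone's feedback. By determinism and induction on the position within an epoch, every epoch of a phase has the same sequence $(q^t,g^t)$, namely that of the original dynamics.

**Part (b).** All complete epochs of a phase have the same $M$. So the table from the first epoch is exactly the conversion of Theorem 1 for each later epoch. Every complete later epoch of phase $j$ therefore has BCE regret at most $\rho(2^j)$. The first epoch has regret at most $2^j$.

Suppose round $T$ lies in phase $k$. At most one epoch is incomplete, so the total regret is at most
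$$\sum_{j\le k}2^j\big(1+\rho(2^j)\big)+2^k\le2^k\big(3+2\rho(2^k)\big).$$
Since $T\ge4^{k-1}$, we have $2^k\le2\sqrt T$, and the bound is at most $F(T)$.

**Part (c).** After each epoch of phase $j$, the player checks that its $M$ equals that of the phase's first epoch and that its EFCE regret is at most $\rho(2^j)$. At the first failure she switches permanently to the fallback. No check fails in self-play.

The proof of (b) used only these two properties. It therefore applies up to the switch, with the failing epoch charged as the incomplete one. Subadditivity finishes the proof, together with the fact that EFCE regret is at most BCE regret. ∎

## 6. A guessing game, and the proof of Theorem 4

Organizing the rounds in a tree comes from [DDFG, PR]. Using random codewords, and assigning each strategy a time before which it is rarely played, come from [D+].

Our additional idea is to give sibling blocks of rounds separate coordinates. A deviator who can identify a block can then answer correctly for all its children at once. She always stays one level ahead of the learner.

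### The guessing game

Fix $D\ge1$, $B\ge2$, $m=8D$, and an integer $r\ge16D\ln B$. Identify the rounds $1,\dots,B^D$ with the words $t\in[B]^D$ in lexicographic order. Give every nonempty prefix $w$ an independent uniform *label* $\lambda(w)\in[m]^r$.

A *guess* is an array $y\in[m]^{[D]\times[B]\times[r]}$. Its score in round $t$ is
$$U_t(y)=\sum_{k=1}^D\sum_{j=1}^r\mathbf 1\{y_{k,t_k,j}=\lambda_j(t_{\le k})\}\in[0,Dr].$$

**Lemma 5.** *There is a map $\phi_\lambda$ on guesses, depending only on the labels, with the following property. Fix a round $t$. Let $y$ be any function of independent randomness and of the labels of prefixes of rounds before $t$. Then*
$$\mathbb E[U_t(\phi_\lambda(y))-U_t(y)]\ge r/4.$$

*Proof.* For $0\le\tau<u\le B^D$, let $h(\tau,u)\le D-1$ be the length of the common prefix of $\tau$ and $u$, with $h(0,u)=0$. Let $L_{\tau,u}(y)$ be the part of $U_u(y)$ that comes from levels $k>h(\tau,u)$.

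Call $y$ *τ-blind* if $L_{\tau,u}(y)\le r/2$ for all $u>\tau$. Let $\tau(y)$ be the least such $\tau$. It exists because the condition is vacuous at $\tau=B^D$. With $w$ the word of round $\max\{\tau(y),1\}$, define
$$\phi_\lambda(y)_{k,i,j}=\lambda_j(w_{<k}\,i).$$

Suppose $\tau(y)<t$, and put $h=h(\tau(y),t)$. Blindness gives $U_t(y)\le rh+r/2$. For every $k\le h+1$ we have $w_{<k}\,t_k=t_{\le k}$, so $U_t(\phi_\lambda(y))\ge r(h+1)$. The gain is at least $r/2$.

It remains to show that $\tau(y)<t$ is likely. Let $u\ge t$ and $k>h(t-1,u)$. The rounds with prefix $u_{\le k}$ form an interval that contains $u$ but not $t-1$. So none of them precedes $t$, and all such labels are jointly independent of $y$.

Given $y$, the variable $L_{t-1,u}(y)$ is therefore a sum of at most $Dr$ independent Bernoulli$(1/m)$ variables. Markov's inequality for its exponential gives
$$\Pr[L_{t-1,u}(y)>r/2]\le\exp\big((e-1)r/8-r/2\big)\le e^{-r/4}.$$
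By a union bound, $y$ fails to be $(t-1)$-blind with probability
$$\beta\le B^De^{-r/4}\le8^{-D}\le\frac1{6D}.$$
The expected gain is at least $(1-\beta)r/2-\beta Dr\ge r/2-r/12-r/6=r/4$. ∎

Regret is a maximum taken in hindsight. In all the lower bounds, a deviation may therefore depend on the opponent's random choices and on the realized distributions $\pi^t$.

### Proof of Theorem 4(a)

Take $r=\lceil16D\ln B\rceil\le18D\ln B$. The game has four publicly observed moves:

1. Chance picks $(k,j)\in[D]\times[r]$ uniformly.
2. The opponent picks $i\in[B]$.
3. The learner picks $a\in[m]$.
4. The opponent picks the learner's payoff in $\{0,1\}$.

There are at most $4DrBm\le576D^3B\ln B$ nodes. The learner's pure strategies are exactly the guesses.

In round $t$, the opponent picks $i=t_k$ and pays 1 exactly when $a=\lambda_j(t_{\le k})$. The learner's utility is $U_t(y)/(Dr)$, and $g^t$ depends only on labels of prefixes of $t$. By Lemma 5, $\phi_\lambda$ gains at least $1/(4D)$ in expectation in every round. ∎

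### Proof of Theorem 4(b)

We check that the reduction of [DDFG, PR] controls all infosets simultaneously when its base learner is counterfactual regret minimization (CFR). The bound of [ZJBP], applied to the subtree of any $I\in\mathcal I\cup\{\varnothing\}$, says that $n$ steps of CFR have regret at most $N\sqrt n$ in $v_I$ against every fixed strategy.

Let $n=\lceil4N^2/\varepsilon^2\rceil$ and $H=\lceil2/\varepsilon\rceil$, and index the rounds lexicographically by $[n]^H$. For each prefix $w$ of length less than $H$, run a fresh copy of CFR. Its $i$-th strategy is held fixed throughout the block of rounds with prefix $wi$. It is then fed that block's average utility vector. In round $t$, draw $h$ uniformly from $\{0,\dots,H-1\}$ and follow the copy belonging to $t_{\le h}$.

Fix the realized utility vectors and a location $I$. Let $g_w$ be the average utility vector of block $w$. Let $W_h\in[0,1]$ be the average of $\max_yv_I(y,g_w)$ over prefixes $w$ of length $h$.

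Given $h$, the learner's average value is at least $W_h-N/\sqrt n$. Given $h$ and $t_{\le h+1}$, her strategy is independent of $g^t$. So, given $h$, any deviation has average value at most $W_{h+1}$. Averaging over $h$ and telescoping gives
$$R_I(\phi)\le\frac{W_H-W_0}H+\frac N{\sqrt n}\le\varepsilon.\qquad∎$$

### Proof of Theorem 4(c)

The counterfactual NFCE gap is at least the NFCE gap, so (b) gives the upper bound for both notions.

For the lower bound, take $D=\lfloor1/(5\varepsilon)\rfloor\ge1/(10\varepsilon)$ and $B=\lfloor N^{(1-3\gamma)/2}\rfloor$ in (a). For large $N$ the game has at most $N$ nodes. Also $1/(4D)>\varepsilon$ and $B^D=N^{\Omega(1/\varepsilon)}$. ∎

## 7. Proof of Theorem 3

### Ladder games

A *ladder* has $S$ stages and a set $A$ of exits. At her infoset $I_s$, the learner takes an exit $a\in A$ or, if $s<S$, continues to $I_{s+1}$. After exit $(s,a)$, the opponent chooses a bit $e$ and the learner receives $(S-s+e)/S$. The game has $S(1+3|A|)$ nodes. Let $e_t(s,a)\in[0,1]$ be the probability that the opponent chooses 1 in round $t$.

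For a strategy $x$, let $a_s$ be its action at $I_s$, replacing "continue" by a fixed default exit.

**Lemma 6.** *For every stage $s$ and every map $\psi:A^s\to A$,*
$$S\cdot(\text{BCE gap})\ \ge\ \mathbb E_{t,\,x\sim\pi^t}\big[e_t(s,\psi(a_1,\dots,a_s))-e_t(s,a_s)\big].$$
*The same holds for randomized $\psi$.*

*Proof.* Continuing from $I_s$ yields at most $(S-s)/S$. Hence $v_{I_s}(x,g^t)\le(S-s+e_t(s,a_s))/S$ for every $x$.

Now consider the deviation that exits at $I_s$ through $\psi(a_1,\dots,a_s)$ and changes nothing else. It is behavioral, and its value at $I_s$ is $(S-s+e_t(s,\psi(a_1,\dots,a_s)))/S$. Subtracting gives the claim. The randomized case follows by averaging. ∎

### Part (a)

The map $\phi_\lambda$ reads an entire guess, whereas a behavioral deviator reads only the recommendations up to her current stage. We therefore place many copies of the same guessing game along the ladder. On average, the earlier copies are nearly as useful to the deviator as the current one.

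Take $B=2$, $m=8D$ and $r=12D\ge16D\ln2$. A guess has $2Dr$ coordinates. Use $A=[m]$ and $n=8D$ consecutive groups of stages, each with one stage per coordinate. Then
$$S=2Drn=192D^3,\qquad 4608D^4<N=S(1+24D)\le4800D^4.$$

All groups use the same labels. At a stage $s$ belonging to coordinate $(k,i,j)$, set
$$e_t(s,a)=\mathbf 1\{i=t_k,\ a=\lambda_j(t_{\le k})\}.$$
The exits $a_s$ in group $c$ form a guess $y^c$. Summing $e_t(s,a_s)$ over that group gives $U_t(y^c)$.

Fix $T\le2^D$, the labels, and the distributions $\pi^1,\dots,\pi^T$. For $c=0,\dots,n$, define
$$V_c=\max_\psi\ \mathbb E_{t,x}\,U_t(\psi(y^1,\dots,y^c))\in[0,Dr],$$
where $\psi$ ranges over all guess-valued maps.

At each stage of group $c$, apply Lemma 6 to the corresponding coordinate of a maximizer for $V_{c-1}$. This is allowed because that maximizer reads only earlier groups. Summing over all $S$ stages gives
$$S^2\cdot\text{gap}\ \ge\ \sum_{c=1}^n\big(V_{c-1}-\mathbb E_{t,x}U_t(y^c)\big)\ \ge\ \sum_{c=1}^n\big(V_c-\mathbb E_{t,x}U_t(y^c)\big)-Dr.$$
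The second inequality uses $V_n-V_0\le Dr$.

By definition, $V_c\ge\mathbb E_{t,x}U_t(\phi_\lambda(y^c))$. Now take expectations over the labels and the learner's randomness. The feedback before round $t$ involves only labels of prefixes of earlier rounds, so Lemma 5 applies to every $y^c$. Therefore
$$\mathbb E[\text{gap}]\ \ge\ \frac{nr/4-Dr}{S^2}=\frac{Dr}{S^2}=\frac1{3072D^4}.\qquad∎$$

### Part (b)

Here low regret forces each stage to reveal one more digit of the current round. The last digit cannot be revealed without guessing a fresh password.

**Construction.** Let $S=d$, $B=2^D-1$ and $m=16\Lambda^d$. Index the rounds lexicographically by $t\in[B]^d$. Give every nonempty prefix $w$ an independent uniform *password* $p(w)\in[m]$. The exits are
$$A=\{0,\dots,B\}\times\{0,\dots,D-1\}\times[m]^2,$$
which gives the stated bound on $b$.

The exit $(j,k,\alpha,\alpha')$ makes two *claims*, $(j,\alpha)$ and $(j+2^k,\alpha')$. For a prefix $w$ of length less than $d$, define the set of indices that $a$ certifies:
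$$Z(w,a)=\{0\}\cup\{i\in[B]:(i,p(wi))\text{ is a claim of }a\}.$$
Let $\ell(n)$ be the number of binary digits of $n$, with $\ell(0)=0$. Set
$$e_t(s,a)=1-\frac1D\,\ell\Big(t_s-\max\{i\in Z(t_{<s},a):i\le t_s\}\Big)\in[0,1].$$
This depends only on passwords of prefixes of rounds up to and including $t$.

**Decoding.** Define recursively $\hat t_s=\max Z(\hat t_{<s},a_s)$. Once a zero appears, set all later digits to zero. Given the passwords, $\hat t_{\le s}$ is a function of $a_1,\dots,a_s$.

Probabilities below are over the passwords, the learner's randomness, a uniform round $t\le T$, and $x\sim\pi^t$. Let
$$G_s=\{\hat t_{\le s}=t_{\le s}\},\qquad\delta_s=1-\Pr[G_s],\qquad\delta_0=0,\qquad\beta=2/m.$$

Given $t$, the strategy $x$ is independent of the passwords $p(t_{<s}i)$ with $i>t_s$. It is also independent of $p(t)$. Since an exit makes only two claims,
$$\Pr[G_{s-1}\text{ and }\hat t_s>t_s]\le\beta,\qquad\Pr[G_d]\le\beta.\tag{4}$$

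**The deviation.** At stage $s$, draw $k$ uniformly from $\{0,\dots,D-1\}$. Claim the indices $\hat t_s$ and $\hat t_s+2^k$, with their correct passwords under the prefix $\hat t_{<s}$. Use arbitrary passwords where these are undefined. There are three cases.

- On $G_s$, both the learner and the deviator score 1.
- Suppose $G_{s-1}$ holds and $\hat t_s<t_s$. By (4), this has probability at least $\delta_s-\delta_{s-1}-\beta$. Put $n=t_s-\hat t_s$. The learner scores $1-\ell(n)/D$, and the deviator scores at least as much for every $k$. For $k=\ell(n)-1$ we have $0\le n-2^k<2^k$, so she gains at least $1/D$. Her expected gain is at least $1/D^2$.
- The remaining event has probability at most $\delta_{s-1}+\beta$, and on it she loses at most 1.

Let $\Gamma$ be the expected BCE gap. Lemma 6 gives
$$d\,\Gamma\ \ge\ \frac{\delta_s-\delta_{s-1}-\beta}{D^2}-\delta_{s-1}-\beta,$$
and hence $\delta_s\le\Lambda(\delta_{s-1}+\beta+d\Gamma)$. Iterating and using (4),
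$$1-\beta\le\delta_d\le2\Lambda^d(\beta+d\Gamma).$$
Since $\beta=1/(8\Lambda^d)$, this gives $\Gamma\ge1/(4d\Lambda^d)$. ∎

### Part (c)

This is a variant of the algorithm of [M+], using the stationary-distribution construction of [BM]. We include it to show that the exponent in (b) is exact.

A *context* at $I$ is a tuple $c\in\prod_{J\preceq I}A_J$, so there are at most $b^d$ contexts at $I$. For each context, run Hedge over $A_I$ with rate $\eta$, and call its output $h_c^t$.

Choose a behavior strategy $p^t$ from the top down so that
$$p_I^t=\sum_c w_c^th_c^t,\qquad\text{where } w_c^t=\prod_{J\preceq I}p_J^t(c_J).$$
Once the ancestors' distributions are fixed, this asks for a stationary distribution of a Markov chain on $A_I$, so it is solvable. Feed context $c$ the reward vector $w_c^tQ_I^t$, where
$$Q_I^t(a)=g^t(Ia)+\sum_{K\in C(Ia)}\mathbb E_{x\sim p^t}v_K(x,g^t)\in[0,1].$$

That copy of Hedge has regret at most $\ln b/\eta+\eta\sum_tw_c^t$. Stationarity gives $\sum_cw_c^t\langle h_c^t,Q_I^t\rangle=\sum_cw_c^tQ_I^t(c_I)$. Summing over contexts and optimizing $\eta$, we get
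$$\sum_c\max_a\sum_tw_c^t\big(Q_I^t(a)-Q_I^t(c_I)\big)\le2\sqrt{b^dT\ln b}.\tag{5}$$
Every term of the outer sum is nonnegative, since $a=c_I$ is allowed.

Let $z=\phi(x)$ with $\phi$ behavioral, and put $f_K(a)=g^t(Ka)+\sum_{K'\in C(Ka)}v_{K'}(x,g^t)$. Unrolling the recursion for $v_I$ gives
$$v_I(z,g^t)-v_I(x,g^t)=\sum_{K\in\mathcal I,\,K\succeq I}\mathbf 1\{z\text{ leads from }I\text{ to }K\}\,\big(f_K(z_K)-f_K(x_K)\big).$$
The indicator, $z_K$ and $x_K$ are functions of the context at $K$. The vector $f_K$ is independent of that context and has mean $Q_K^t$. After taking expectations and summing over $t$, each $K$ therefore contributes at most the left side of (5) at $K$. Sum over $K$ and divide by $T$. ∎

## 8. What remains open

Theorem 2 uses exact utility vectors and a common round counter, as in the model of [ZS]. Theorem 3 shows that some reliance on self-play is unavoidable. We do not claim that the self-play rate $\tilde O(T^{-1/2})$ or the exponent $1/4$ in Theorem 3(a) is optimal. Theorem 4 concerns adversarial learning and does not decide whether an NFCE can be computed in polynomial time.
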